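\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sgn}{\operatorname{Sgn}}

\begin{document}

\title[The wave equation with dry friction]{Failure of finite-time stabilization for the multidimensional wave equation with dry friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation with distributed dry friction and Dirichlet boundary conditions in a bounded open set of $\R^N$, and we ask whether the motion ends in finite time, as Brezis conjectured for the string.

The answer is negative for every $N\geq 2$ and every domain, even for a smooth, compactly supported initial position and zero initial velocity. In the square, we also construct a strong solution whose kinetic energy stays above a negative power of time.

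In the opposite direction, we prove that in smooth planar domains every strong solution does stop in finite time wherever the limiting elastic force stays away from the friction threshold.

The main tool is a superlinear estimate of the energy flux, obtained from Strichartz estimates on short time intervals. It shows that an equilibrium can guide small waves along a channel of arbitrary length without any leakage.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the wave equation in a bounded open set $\Omega\subset\R^N$, $N\geq2$, damped by dry (or Coulomb) friction:
\begin{equation}
\label{eq-wave}
\begin{cases}
z_{tt}-\Delta z+\mu z_t+\Sgn(z_t)\ni 0 &\text{ in } \R_+\times\Omega,\\
z=0 &\text{ on } \R_+\times\partial\Omega,\\
z(0)=z_0,\quad z_t(0)=z_1 &\text{ in } \Omega .
\end{cases}
\end{equation}
Here $\Sgn(s)=\{s/|s|\}$ for $s\neq0$ and $\Sgn(0)=[-1,1]$. The constant $\mu\geq0$ is a viscous friction coefficient, the main case being $\mu=0$.

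Our starting point is the work of Chitour, Kafnemer, Martinez and Mebkhout \cite{CKMM} on the string with a distributed damping $a(x)g(z_t)$. Their $L^p$ decay rates improve from logarithmic to polynomial to exponential as $g$ becomes steeper at the origin. Dry friction lies at the far end of this scale, where one expects the motion to end altogether. This is what happens for a mass on a spring, and Brezis conjectured the same for the string (see \cite{Diaz,FLO}). The problem in arbitrary dimension was taken up by Baji, Cabot and D\'{\i}az \cite{BCD}.

A large viscosity or a singular initial condition can prevent stopping (see Section \ref{sec-litt}). The real question thus concerns regular data and pure dry friction. As far as we know, it had not been decided in any dimension $N\geq2$. One difficulty is that the $L^p$ estimates on which the one-dimensional theory rests are false in higher dimensions (Peral \cite{Peral}). We answer the question for all $N\geq 2$ and all domains.

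\section{Main results}

\subsection{Assumptions} \hfill

We use two sets of assumptions.

$\mathbf{(H_1)}$ $N\geq2$, $\Omega\subset\R^N$ is a nonempty bounded open set, and $\mu\geq0$.

$\mathbf{(H_2)}$ $N=2$, $\Omega$ is a bounded domain with $C^\infty$ boundary, and $\mu\geq0$.

\subsection{Strong solutions and equilibria of Problem \eqref{eq-wave}} \hfill
\label{sec-frame}

Let
$$X:=H^1_0(\Omega)\times L^2(\Omega),\qquad Y:=\{(u,v)\in H^1_0(\Omega)\times H^1_0(\Omega):\ \Delta u\in L^2(\Omega)\},$$
with $\|(u,v)\|_X^2=\|\nabla u\|_{L^2}^2+\|v\|_{L^2}^2$ and $\|(u,v)\|_Y^2=\|\Delta u\|_{L^2}^2+\|\nabla v\|_{L^2}^2$.

\begin{Definition}
A strong solution of \eqref{eq-wave} is a function $z$ such that $(z,z_t)$ is Lipschitz from $\R_+$ to $X$, is bounded in $Y$, equals $(z_0,z_1)$ at $t=0$, and
$$\sigma:=\Delta z-z_{tt}-\mu z_t\in\Sgn(z_t)\quad\text{ a.e. in }\R_+\times\Omega.$$
It stops by time $T$ if $z_t(t)=0$ for all $t\geq T$. An equilibrium is a function $z_*\in H^1_0(\Omega)$ with $\|\Delta z_*\|_{L^\infty}\leq1$, that is, a stationary solution.
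\end{Definition}

The problem is governed by a maximal monotone operator on $X$ with domain $Y$. Hence (see \cite{Brezis}) each $(z_0,z_1)\in Y$ gives rise to a unique strong solution, which satisfies
\begin{equation}
\label{bound-Y}
\sup_{t\geq0}\|(z,z_t)(t)\|_Y\leq C\bigl(1+\|(z_0,z_1)\|_Y\bigr),
\end{equation}
and the distance in $X$ between two solutions is nonincreasing. Convergence to an equilibrium goes back to Haraux \cite{Haraux79}. We record an elementary quantitative form of it.

\begin{Proposition}
\label{prop-conv}
Assume $\mathbf{(H_1)}$. For every strong solution $z$ there are an equilibrium $z_\infty$ and $C>0$ such that
$$\forall t\geq0,\quad \|(z(t)-z_\infty,z_t(t))\|_X\leq C(1+t)^{-\frac{2}{N+2}}.$$
\end{Proposition}

\subsection{Solutions that never stop} \hfill

Our main result is the following.

\begin{Theorem}
\label{thm-main}
Assume $\mathbf{(H_1)}$. Let $\mathcal B\subset\Omega$ be a ball and let $\varepsilon>0$. There exists $z_0\in C_c^\infty(\mathcal B)$, with $\|\Delta z_0\|_{L^\infty}\leq1+\varepsilon$, such that the solution of \eqref{eq-wave} with initial condition $(z_0,0)$ never stops. This solution is supported in a fixed compact subset of $\mathcal B$.
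\end{Theorem}

If $\|\Delta z_0\|_{L^\infty}\leq1$, the solution does not move at all. Moreover, no equilibrium has a neighbourhood in $Y$ on which finite-time stabilization holds.

\begin{Corollary}
\label{cor-dense}
Assume $\mathbf{(H_1)}$. Given an equilibrium $\bar z$, $p\in[2,\infty)$ and $\varepsilon>0$, there exists $(z_0,0)\in Y$ with $\|\Delta(z_0-\bar z)\|_{L^p}\leq\varepsilon$ whose solution never stops.
\end{Corollary}

Theorem \ref{thm-main} gives no lower bound on the size of the remaining motion. The next result shows that the power in Proposition \ref{prop-conv} cannot be replaced by an exponential.

\begin{Theorem}
\label{thm-slow}
Let $\Omega=(0,1)^2$ and $\mu=0$. There exist $c>0$ and a strong solution, with $(z_0,z_1)\in W^{1,\infty}(\Omega)\times L^\infty(\Omega)$, such that
$$\forall t\geq0,\quad \|z_t(t)\|_{L^2}\geq c\,(1+t)^{-12}.$$
\end{Theorem}

\subsection{Stabilization in finite time below the friction threshold} \hfill

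In the plane, a motion can last forever only near the points where the limiting elastic force reaches the threshold.

\begin{Theorem}
\label{thm-stop}
Assume $\mathbf{(H_2)}$. Let $z$ be a strong solution and $K\subset\overline\Omega$ a compact set. Suppose that, for some $\eta>0$, we have $|\Delta z_\infty|\leq1-\eta$ a.e. in a neighbourhood of $K$ in $\overline\Omega$. Then there exists $T$ such that $z=z_\infty$ on $[T,\infty)\times K$.

In particular, if $\|\Delta z_\infty\|_{L^\infty(\Omega)}<1$, then $z$ stops in finite time.
\end{Theorem}

Let us describe the mechanism behind Theorem \ref{thm-main}. Consider a small perturbation of an equilibrium $z_*$. A region where $|\Delta z_*|\leq 1-\eta$ acts as a wall, which the perturbation never crosses (Lemma \ref{lem-wall}). In a region where $\Delta z_*=1$, the friction is entirely used up in holding the membrane, and the perturbation cannot come to a halt halfway (Lemma \ref{lem-uc}). In two dimensions a small disc has room for a winding channel of the second kind, as long as we wish, lined with walls. The perturbation has to reach the far end of the channel, and its speed is at most one.

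\subsection{Organization of the paper} \hfill

\begin{itemize}
\item Section \ref{sec-litt} discusses earlier work and some open questions.
\item Section \ref{sec-energy} contains the energy identity and the proof of Proposition \ref{prop-conv}.
\item Section \ref{sec-main} contains the key inequality and the proofs of Theorem \ref{thm-main} and Corollary \ref{cor-dense}.
\item Sections \ref{sec-slow} and \ref{sec-stop} contain the proofs of Theorems \ref{thm-slow} and \ref{thm-stop}.
\end{itemize}

\section{Comparison with earlier results}
\label{sec-litt}

\subsection{Continuous damping laws} \hfill

For a continuous monotone damping with suitable growth, the energy decays at a rate governed by the behaviour of the damping near $0$; see Haraux and Zuazua \cite{HZ}, Martinez \cite{Martinez} and Alabau-Boussouira \cite{Alabau}. For the string, the Riemann invariants lead to an $L^p$ theory, developed in \cite{Haraux09,CMP,CKMM}. Set-valued laws acting at one end of the string, including the sign, are treated in \cite{CMM}.

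\subsection{Dry friction} \hfill

In finite dimension, Adly, Attouch and Cabot \cite{AAC} proved that the motion stops when the limiting force is interior to the set of admissible friction forces. Cabot \cite{Cabot} studied the boundary case. Theorem \ref{thm-stop} is a counterpart of the result of \cite{AAC} for membranes. The finite-dimensional argument does not apply, since the unit ball of $L^\infty$ has empty interior in $L^2$ and the a priori bounds only give weak convergence of $\Delta z(t)$ in $L^2$.

For the string, Cabannes \cite{Cabannes} proved stopping for special initial data. Haraux \cite{Haraux26} recently gave a regularity condition on the data that is necessary for stopping. Theorem \ref{thm-main} shows that for $N\geq2$ even $C_c^\infty$ regularity is not sufficient. Our constructions need two space dimensions, and we make no claim about $N=1$.

In arbitrary dimension, Baji, Cabot and D\'{\i}az \cite{BCD} gave sufficient conditions for stopping. In two particular situations they proved that convergence either occurs in finite time or is exponential. By Theorem \ref{thm-slow}, this alternative does not extend to all strong solutions. Exponential convergence is easy to produce by overdamping. Let $(\lambda_1,\varphi_1)$ be a first Dirichlet eigenpair with $\varphi_1\geq0$, let $\Delta z_*=1$, and let $\kappa>0$ solve $\kappa^2-\mu\kappa+\lambda_1=0$. Then $z_*-e^{-\kappa t}\varphi_1$ solves \eqref{eq-wave}. This example requires $\mu\geq2\sqrt{\lambda_1}$.

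Several of our tools come from elsewhere. Local energy methods for finding regions where a solution vanishes are the subject of \cite{ADS}, and our iteration is that of De Giorgi. Carles and Gallo \cite{CG} combined Nash's inequality with a higher order bound to prove extinction for a damped Schr\"odinger equation. In our planar problem this combination is exactly critical. To go beyond it we use the estimates of Blair, Smith and Sogge \cite{BSS}, summed over short time intervals in the manner of \cite{BC,BGT}. The pulses of Section \ref{sec-slow} are one-signed versions of Knapp's wave packets.

\subsection{Open questions} \hfill

\begin{itemize}
\item Our examples are built around equilibria that reach the threshold. We do not know whether a generic smooth initial condition leads to a solution that stops.
\item We do not know whether Theorem \ref{thm-stop} holds for $N=3$.
\item In the square, with $\mu=0$, the best exponent in Proposition \ref{prop-conv} lies between $\frac12$ and $12$. We have not determined it.
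\end{itemize}

\section{Energy identity and convergence to equilibrium}
\label{sec-energy}

\subsection{A planar model} \hfill

To treat axially symmetric solutions in dimension $N\geq3$, we also consider
\begin{equation}
\label{eq-model}
z_{tt}-Lz+\mu z_t+\sigma=0,\quad\sigma\in\Sgn(z_t)\quad\text{in }\R_+\times D,\qquad z=0\quad\text{on }\R_+\times\partial D.
\end{equation}
Here $D\subset\R^2$ is a smooth bounded domain, $L=m^{-1}\operatorname{div}(m\nabla\,\cdot)$, and $m\in C^\infty(\overline D)$ is positive. Space integrals are taken with respect to $m\,dx$, so that $L$ is symmetric. The definitions and the well-posedness statements of Section \ref{sec-frame} hold with $L$ in place of $\Delta$. By \eqref{bound-Y} and elliptic regularity, strong solutions of \eqref{eq-model} satisfy
\begin{equation}
\label{bound-M}
\sup_{t\geq0}\bigl(\|z(t)\|_{H^2}+\|z_t(t)\|_{H^1}\bigr)\leq M,
\end{equation}
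where $M$ is uniform for initial data in a bounded subset of $Y$.

The rest of this section applies both to \eqref{eq-model} and, with $D=\Omega$ and $m=1$, to \eqref{eq-wave}.

\subsection{The energy relative to an equilibrium} \hfill

Given a strong solution $z$ and an equilibrium $z_*$, we always write
$$w:=z-z_*,\quad v:=z_t,\quad f:=Lz_*,\quad e:=\tfrac12(v^2+|\nabla w|^2),\quad E_0:=\int_De(0).$$
Then $|f|\leq1$ and
\begin{equation}
\label{eq-w}
w_{tt}-Lw+\mu w_t=f-\sigma.
\end{equation}
Multiplying by $\chi v$, with $\chi(t,x)$ Lipschitz, we get
\begin{equation}
\label{energy}
\frac{d}{dt}\int_D\chi e+\int_D\chi\bigl(|v|-fv+\mu v^2\bigr)=\int_D\bigl(\chi_te-v\nabla w\cdot\nabla\chi\bigr).
\end{equation}
Note that $|v|-fv\geq0$. The choice $\chi=1$ gives
\begin{equation}
\label{dissip}
\int_0^\infty\!\!\int_D(|v|-fv)\leq E_0.
\end{equation}
Taking $z_*=0$, we see that $v\in L^1(\R_+\times D)$.

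\begin{Lemma}
\label{lem-glue}
(i) Let $G\subset D$ be open. Suppose that $w$ vanishes at all times in a fixed neighbourhood of $\overline{D\cap\partial G}$, and that its initial data vanish outside $G$. Then $w$ vanishes outside $G$ at all times.

(ii) Let $z_*+w_n$ be strong solutions such that the $w_n$ vanish at all times outside pairwise disjoint compact sets $K_n\subset\overline D$. If the series of the initial data of the $w_n$ converges in $Y$, then $z_*+\sum_nw_n$ is a strong solution.
\end{Lemma}

\noindent{\it Proof.} (i) The function $z_*+\mathbf 1_Gw$ is a strong solution, with friction term $\sigma$ in $G$ and $f$ elsewhere. By uniqueness it equals $z$.

(ii) Each partial sum is a strong solution, whose friction term is that of $z_*+w_n$ on each of the sets $K_n$ involved, and $f$ elsewhere. By the contraction property in $X$, the partial sums converge to the strong solution issued from the sum of the data. \qed

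\subsection{Proof of Proposition \ref{prop-conv}} \hfill

Let $T\geq1$. Since $v\in L^1$, there is an interval $I\subset[0,T]$ of length $1$ with $a:=\int_I\int_D|v|\leq C/T$. Recall Nash's inequality in $H^1_0$:
\begin{equation}
\label{nash}
\|\phi\|_{L^2}^2\leq C\|\phi\|_{L^1}^{\frac4{N+2}}\|\nabla\phi\|_{L^2}^{\frac{2N}{N+2}}.
\end{equation}
With \eqref{bound-Y} and Jensen's inequality, it gives $\int_I\int_Dv^2\leq Ca^{4/(N+2)}$.

Let $\theta\in C_c^\infty(I)$ be a translate of a fixed function with $\int\theta^2=1$. Let $z_*$ be the equilibrium with $f=\int\theta^2\sigma\,dt$. Multiplying \eqref{eq-w} by $\theta^2w$, we get
$$\iint\theta^2|\nabla w|^2=\iint\Bigl(\theta^2v^2+(2\theta'-\mu\theta)\,v\,\theta w+\theta^2(f-\sigma)w\Bigr).$$
Since $\int\theta^2(f-\sigma)\,dt=0$, we may replace $w(t)$ by $w(t)-w(\inf I)$ in the last term, which is therefore at most $Ca$. The middle term is handled by the inequalities of Young and Poincar\'e. It follows that $\int_De\leq CT^{-4/(N+2)}$ at some time in $I$, and hence at all later times.

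Thus, after time $T$, the trajectory remains in a ball of $X$ of radius $CT^{-2/(N+2)}$ centred at some $(z_*,0)$. Since the set of equilibria is closed, the result follows. \qed

\section{Proof of Theorem \ref{thm-main}}
\label{sec-main}

\subsection{The key integral inequality} \hfill

We work with strong solutions of \eqref{eq-model} that satisfy \eqref{bound-M}. Given $\psi\in C^\infty(\overline D)$, set
$$U_r:=\{x\in\overline D:\ \psi(x)>r\},\qquad\Lambda:=1+\|\psi\|_{C^2}.$$
Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\delta\leq1$, the \emph{cut-off between $U_r$ and $U_{r+\delta}$} is $\Theta((\psi-r)/\delta)$. It equals $1$ on $U_{r+\delta}$, and it vanishes with all its derivatives outside $U_r$. We write
$$P\lesssim Q\quad\text{ if }\quad P\leq C(\Lambda/\delta)^kQ,$$
where $C$ and $k$ depend only on $D,m,\mu,M$. Thus the $C^2$ norm of the cut-off is $\lesssim1$.

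\begin{Lemma}
\label{lem-key}
Let $\gamma:=1/78$, $t_0\geq0$, $r\in\R$ and $A\in[0,1]$. Assume that
$$\int_{t_0}^\infty\!\!\int_{U_r}|v|\leq A\quad\text{ and }\quad\sup_{t\geq t_0}\int_{U_r}|w(t)|\leq A.$$
Then, for $0<\delta\leq1$,
\begin{equation}
\label{key}
\int_{t_0}^\infty\!\!\int_{U_{r+\delta}}\bigl(v^2+|v|\,|\nabla w|\bigr)\lesssim A^{1+\gamma},\qquad\sup_{t\geq t_0}\|w(t)\|_{L^\infty(U_{r+\delta})}\lesssim A^{\gamma}.
\end{equation}
\end{Lemma}

What matters is that $\gamma>0$ and that the time interval is unbounded. We first derive Theorem \ref{thm-main} from Lemma \ref{lem-key}, and we prove the lemma in Section \ref{sec-proof-key}.

We will use the following fact, which is immediate by induction. If $K\geq1$, $k>0$ and the numbers $A_j\geq0$ satisfy $A_{j+1}\leq K2^{kj}A_j^{1+\gamma}$ whenever $A_j\leq1$, then
\begin{equation}
\label{iter}
A_0^\gamma\leq K^{-1}2^{-k/\gamma}\quad\implies\quad\forall j\geq0,\quad A_j\leq2^{-kj/\gamma}A_0.
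\end{equation}

\subsection{Regions that never move} \hfill

\begin{Lemma}
\label{lem-dead}
Suppose that the initial data of $w$ vanish on $U_0$ and that
\begin{equation}
\label{coercive}
\int_0^\infty\!\!\int_{U_{r+\delta}}|v|\leq C_0\delta^{-k_0}\int_0^\infty\!\!\int_{U_r}(|v|-fv)\quad\text{ for }0\leq r<r+\delta\leq1.
\end{equation}
There exist $c,k>0$, depending only on $D,m,\mu,M,C_0,k_0$, such that $E_0\leq c\Lambda^{-k}$ implies $w=0$ on $\R_+\times U_1$.
\end{Lemma}

\noindent{\it Proof.} Here the constants may also depend on $C_0$ and $k_0$. Let $A(r):=\int_0^\infty\int_{U_r}|v|$. Since $w(0)=0$ on $U_0$, we have $\int_{U_r}|w(t)|\leq A(r)$ for $r\geq0$.

Assume that $A(r)\leq1$ and $r+3\delta\leq1$. We apply in turn \eqref{coercive}, identity \eqref{energy} with the cut-off between $U_{r+\delta}$ and $U_{r+2\delta}$, and Lemma \ref{lem-key}:
$$A(r+3\delta)\lesssim\int_0^\infty\!\!\int_{U_{r+2\delta}}(|v|-fv)\lesssim\int_0^\infty\!\!\int_{U_{r+\delta}}|v|\,|\nabla w|\lesssim A(r)^{1+\gamma}.$$
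Hence $A_j:=A(1-2^{-j-1})$ satisfies $A_{j+1}\leq C\Lambda^k2^{kj}A_j^{1+\gamma}$ whenever $A_j\leq 1$. Moreover $A_0\leq CE_0$, by \eqref{coercive} and \eqref{dissip}. Under a smallness condition of the stated form, \eqref{iter} gives $A(1)=0$. \qed

\begin{Lemma}[Walls]
\label{lem-wall}
Let $G\subset D$ be open, with $\overline{D\cap\partial G}\subset U_1$. Suppose that $|f|\leq1-\eta$ on $U_0$ for some $\eta>0$, and that the initial data of $w$ vanish outside $G\setminus U_0$. There exist $c,k>0$, depending only on $D,m,\mu,M,\eta$, such that if $E_0\leq c\Lambda^{-k}$, then $w$ vanishes outside $G\setminus U_1$ at all times.
\end{Lemma}

\noindent{\it Proof.} Inequality \eqref{coercive} holds with $C_0=1/\eta$ and $k_0=0$. Apply Lemma \ref{lem-dead}, and then Lemma \ref{lem-glue} (i). \qed

\medskip

Where $f=1$, the dissipation $|v|-fv$ only sees the negative part of $v$. The superharmonicity of the total displacement makes up for this.

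\begin{Lemma}[Unique continuation]
\label{lem-uc}
Let $\overline B(y,3R)\subset D$. There exists $c>0$, depending only on $D,m,\mu,M,y,R$, with the following property. Suppose that $f=1$ on $B(y,3R)$, that the initial data of $w$ vanish on $B(y,3R)$, and that $E_0\leq c$. If $z_\infty=z_*$ on $B(y,R)$, then $w=0$ on $\R_+\times B(y,2R)$.
\end{Lemma}

\noindent{\it Proof.} Take $\psi=(9R^2-|x-y|^2)/(5R^2)$, so that $U_0=B(y,3R)$ and $U_1=B(y,2R)$. By Lemma \ref{lem-dead}, it suffices to prove \eqref{coercive}. On $U_0$, the function $W:=z_\infty-z_*$ satisfies
\begin{equation}
\label{super}
LW=Lz_\infty-1\leq0,\qquad\int_0^\infty|v|\,dt=W+\int_0^\infty(|v|-fv)\,dt.
\end{equation}
For $r\in[0,1]$ let $\zeta:=(\psi-r)_+^l$. Since $|\nabla\psi|\geq2/(5R)$ outside $B(y,R)$, we can fix $l\geq3$, independent of $r$, such that
$$L\zeta=l(\psi-r)^{l-2}\bigl((l-1)|\nabla\psi|^2+(\psi-r)L\psi\bigr)\geq(\psi-r)^{l-2}\quad\text{on }U_r\setminus B(y,R).$$
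Define $\omega:=L\zeta$ on $U_r\setminus B(y,R)$ and $\omega:=1$ on $B(y,R)$. Then $0\leq\omega\leq C$ on $U_r$, and $\omega\geq\delta^{l-2}$ on $U_{r+\delta}$. Since $W=0$ on $B(y,R)$,
$$\int_{U_r}\omega W=\int_DW\,L\zeta=\int_D\zeta\,LW\leq0.$$
Multiplying the second relation in \eqref{super} by $\omega$ and integrating over $U_r$, we obtain \eqref{coercive} with $k_0=l-2$. \qed

\subsection{A long motion in a small disc} \hfill

\begin{Proposition}
\label{prop-cell}
Let $B$ be a disc with $\overline B\subset D$, and let $T>0$. There exist $b,\varphi\in C_c^\infty(B)$, with $0\leq b\leq1$, having the following property. Let $z_*$ be an equilibrium with $f=1-\eta b$ on $B$, for some $\eta\in(0,1]$. For all sufficiently small $\alpha>0$, the solution of \eqref{eq-model} with initial condition $(z_*+\alpha\varphi,0)$ equals $z_*$ outside $B$ at all times, and it does not stop by time $T$.
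\end{Proposition}

\noindent{\it Proof.} \underline{The channel.} Let $\Gamma:[0,2T+4]\to B$ be a smooth simple arc parametrized by arclength, for instance a spiral, and let $\nu$ be its unit normal. For small $\rho$, the map $(s,r)\mapsto\Gamma(s)+r\nu(s)$ is a diffeomorphism from $(0,2T+4)\times(-\rho,\rho)$ onto an open set $G\Subset B$, and $|\nabla s|\leq2$ on $G$.

Let $H\Subset G$ be a connected open neighbourhood of $\Gamma([1,2T+3])$. Choose $b$ equal to $1$ near $\partial G$ and to $0$ on $H$. Choose discs $B'\Subset B''\Subset H\cap\{s<2\}$ centred at $\Gamma(1)$, and any nonzero $\varphi\in C_c^\infty(B')$.

The open set $H\setminus\overline{B'}$ is connected. It thus contains a path that starts from $y_1:=\Gamma(2T+3)$, reaches the circle $\partial B''$ and goes around it. We can therefore fix $R>0$ and points $y_1,\dots,y_J$ on this path such that
\begin{gather*}
\overline B(y_j,3R)\subset H\setminus\overline{B'},\qquad|y_{j+1}-y_j|\leq R,\\
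B(y_1,R)\subset\{s>2T+2\},\qquad\partial B''\subset\bigcup_jB(y_j,R).
\end{gather*}
None of these choices depends on $\alpha$. For $\alpha\leq1$, the bound \eqref{bound-M} is uniform and $E_0=O(\alpha^2)$.

\underline{Confinement.} Take $\psi$ supported in $\{b=1\}$, with $\psi>1$ on $\partial G$. For small $\alpha$, Lemma \ref{lem-wall} shows that $w$ is supported at all times in a fixed compact subset of $G$.

\underline{Speed of propagation.} Because of this confinement, we may use \eqref{energy} with a weight defined only on $G$. Take $\chi=(s/2-1-t)_+$. Since $\chi_t\leq-|\nabla\chi|$ and $|v|\,|\nabla w|\leq e$, the right-hand side of \eqref{energy} is nonpositive. Also $\chi e=0$ at $t=0$. Hence $\chi e=0$ at all times, and in particular
\begin{equation}
\label{far-end}
w=0\quad\text{ on }[0,T]\times B(y_1,R).
\end{equation}

\underline{Conclusion.} Suppose that $z$ stops by time $T$. Then $z_\infty=z(T)$, and \eqref{far-end} gives $z_\infty=z_*$ on $B(y_1,R)$. For $\alpha$ small enough, we can apply Lemma \ref{lem-uc} successively at $y_1,\dots,y_J$, because $B(y_{j+1},R)\subset B(y_j,2R)$. So $w$ vanishes near $\partial B''$ at all times. By Lemma \ref{lem-glue} (i), it also vanishes outside $B''$.

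Consequently $f-\sigma=0$ outside $B''$, while $f-\sigma=1-\sigma\geq0$ in $B''$. Integrating \eqref{eq-w} over $D$, we get
$$\frac{d}{dt}\Bigl(e^{\mu t}\int_Dv\Bigr)=e^{\mu t}\int_D(f-\sigma)\geq0.$$
But $v=0$ at $t=0$ and for $t\geq T$, so $\sigma=f$ almost everywhere. Thus $w$ solves the linear equation $w_{tt}-Lw+\mu w_t=0$ on $\R_+\times D$. Being stationary for $t\geq T$, it vanishes for $t\geq T$. By backward uniqueness for this linear equation, $w(0)=0$. This contradicts $w(0)=\alpha\varphi$. \qed

\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-dense} assuming Lemma \ref{lem-key}} \hfill

\underline{Reduction to the planar model.} We may assume that $\mathcal B=B(0,r_0)$. If $N=2$, take a disc $D\Subset\mathcal B$ and $m=1$. If $N\geq3$, take a disc $D\Subset\{y\in\R^2:|y|<r_0,\ y_2>0\}$ and $m(y)=y_2^{N-2}$. Then $L$ is the Laplacian of $\R^N$ acting on functions of $y=(x_1,|(x_2,\dots,x_N)|)$.

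In both cases, a strong solution of \eqref{eq-model} supported in a fixed compact subset of $D$ gives, after extension by zero, a strong solution of \eqref{eq-wave}. Smoothness of the data is preserved. It is thus enough to build the example for \eqref{eq-model}.

\underline{The equilibrium.} Fix $y_*\in D$ and $\kappa\in C_c^\infty(D)$ equal to $1$ near $y_*$. Let $\rho$ be so small that $\kappa=1$ on $B(y_*,2\rho)$. Take $f_0\in C_c^\infty(B(y_*,2\rho))$ with $0\leq f_0\leq1$ and $f_0=1$ on $B(y_*,\rho)$.

Choose discs $B_n\Subset B(y_*,\rho)$, $n\geq1$, with pairwise disjoint closures. Let $b_n,\varphi_n$ be given by Proposition \ref{prop-cell} for $B=B_n$ and $T=n$. Choose $\eta_n\in(0,1]$ with $\eta_n\|b_n\|_{C^n}\leq2^{-n}$. Then
$$f_1:=f_0-\sum_n\eta_nb_n$$
is smooth and takes values in $[0,1]$.

Let $\phi$ solve $L\phi=f_1$ in $D$, with $\phi=0$ on $\partial D$. It is smooth, and $\|\phi\|_{C^1}\leq C\|f_1\|_{L^4}\leq C\rho^{1/2}$. The function $z_*:=\kappa\phi\in C_c^\infty(D)$ satisfies
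$$Lz_*=f_1+\bigl(2\nabla\kappa\cdot\nabla\phi+\phi L\kappa\bigr).$$
The bracket vanishes on $B(y_*,2\rho)$ and is $O(\rho^{1/2})$ uniformly. Hence, if $\rho$ was chosen small enough, $z_*$ is an equilibrium, with $Lz_*=1-\eta_nb_n$ on $B_n$.

\underline{The solution.} Choose $\alpha_n>0$ so small that Proposition \ref{prop-cell} applies in $B_n$ and that
$$\alpha_n\bigl(\|\varphi_n\|_{C^n}+\|L\varphi_n\|_{L^\infty}\bigr)\leq2^{-n}\varepsilon.$$
Let $z_*+w_n$ be the corresponding solution. The function $z_0:=z_*+\sum_n\alpha_n\varphi_n$ belongs to $C_c^\infty(D)$, and $|Lz_0|\leq1+\varepsilon$. By Lemma \ref{lem-glue} (ii), the solution issued from $(z_0,0)$ is $z=z_*+\sum_nw_n$. It is supported in $\operatorname{supp}\kappa$. For every $n$ it coincides with $z_*+w_n$ on $B_n$, so it does not stop by time $n$. This proves Theorem \ref{thm-main}. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor-dense}.} Let $z$ be given by Theorem \ref{thm-main} for a ball $\mathcal B$, with $\|\Delta z(0)\|_{L^\infty}\leq2$. Let $\tilde z\in H^1_0(\Omega)$ solve $\Delta\tilde z=\mathbf 1_{\Omega\setminus\mathcal B}\,\Delta\bar z$. Then $\tilde z+z$ is a strong solution, with friction term $\sigma$ in $\mathcal B$ and $\Delta\bar z$ elsewhere. It never stops, and $\|\Delta(\tilde z+z(0)-\bar z)\|_{L^p}\leq3|\mathcal B|^{1/p}$. It remains to take $\mathcal B$ small. \qed

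\subsection{Proof of Lemma \ref{lem-key}} \hfill
\label{sec-proof-key}

\subsubsection{A dispersive estimate} \hfill

We use the following case of \cite[Theorem 1.1]{BSS}. If $D\subset\R^2$ is a smooth bounded domain and $p$ solves $p_{tt}=\Delta p$ with Dirichlet conditions, then
\begin{equation}
\label{strichartz}
\|p\|_{L^{12}((0,1);L^4(D))}\leq C\bigl(\|p(0)\|_{H^{5/12}}+\|p_t(0)\|_{H^{-7/12}}\bigr),
\end{equation}
where the Sobolev spaces are defined by powers of the Dirichlet Laplacian. The conditions on the exponents in that theorem read here $\frac3{12}+\frac14\leq\frac12$ and $\frac1{12}+\frac24=1-\frac5{12}$.

\begin{Lemma}
\label{lem-disp}
Let $I$ be an interval of length $1$ and let $0<a\leq1$. Let $u$ be such that $(u,u_t)$ is Lipschitz from $I$ to $X$, takes values in $Y$, and satisfies on $I$
\begin{gather*}
\|u\|_{H^2}+\|u_t\|_{H^1}\leq1,\qquad\|u\|_{H^1}+\|u_t\|_{L^2}\leq a^{1/2},\\
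|u_{tt}-\Delta u|\leq1+g,\quad\text{ with }\quad\|g(t)\|_{L^2}\leq a^{1/2}.
\end{gather*}
Then $\|u_t\|_{L^4(I\times D)}\leq Ca^{7/26}$, where $C$ depends only on $D$ and $m$.
\end{Lemma}

Interpolation between the first two bounds alone gives the exponent $\frac14<\frac7{26}$.

\medskip

\noindent{\it Proof.} Let $\tau:=a^{7/26}$, so that $a^{1/2}\leq\tau\leq1$. Divide $I$ into at most $2/\tau$ intervals $J$ of length at most $\tau$. On each $J$ write $u=p+q$, where $p$ is the free Dirichlet wave having the same data as $u$ at the left endpoint. By \eqref{strichartz} applied to $p_t$, and by interpolation,
$$\|p_t\|_{L^{12}(J;L^4)}\leq C(a^{1/2})^{7/12}=Ca^{7/24}.$$

The function $q$ has zero data, and its source term is bounded by $1+g$. The $L^2$ norm of this source is at most $C$ on $D$, and at most $C\tau$ on any disc of radius $2\tau$. Extend $q_t(t)\in H^1_0(D)$ by zero. The energy estimate, on $D$ and on backward cones, gives for $t\in J$ and every square $Q$ of side $\tau$
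$$\|q_t(t)\|_{L^2(D)}\leq C\tau,\qquad\|q_t(t)\|_{L^2(Q)}\leq C\tau^2.$$
Moreover $\|\nabla q_t(t)\|_{L^2}\leq C$, because this bound holds for $u_t$ and for $p_t$. The Gagliardo--Nirenberg inequality on $Q$ reads
$$\|q_t\|_{L^4(Q)}^4\leq C\|q_t\|_{L^2(Q)}^2\bigl(\|\nabla q_t\|_{L^2(Q)}^2+\tau^{-2}\|q_t\|_{L^2(Q)}^2\bigr).$$
Summing over a tiling of the plane, we get $\|q_t(t)\|_{L^4}\leq C\tau$. Finally, summing over the intervals $J$,
$$\|u_t\|_{L^{12}(I;L^4)}^{12}\leq C\bigl(\tau^{-1}a^{7/2}+\tau^{12}\bigr)=2C\tau^{12},$$
which proves the lemma. \qed

\subsubsection{Estimates on a unit time interval} \hfill

Let $V_j:=U_{r+j\delta/4}$ for $0\leq j\leq4$, and let $\chi_j$ be the cut-off between $V_{j-1}$ and $V_j$. Given an integer $n\geq0$, set
$$I:=[t_0+n,t_0+n+1],\qquad I^*:=[t_0+n,t_0+n+2],\qquad a=a_n:=\int_{I^*}\int_{V_0}|v|.$$
Then $a_n\leq A\leq1$ and $\sum_na_n\leq2A$. The first inequality in \eqref{key} therefore follows by summation from
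\begin{equation}
\label{key-unit}
\int_I\int_{V_4}\bigl(v^2+|v|\,|\nabla w|\bigr)\lesssim aA^\gamma.
\end{equation}
To prove \eqref{key-unit}, we may assume that $a>0$.

\underline{The energy of the time increments.} By \eqref{nash} with $N=2$, applied to $\chi_1v$, and by \eqref{bound-M}, we have $\int_{I^*}\int_{V_1}v^2\lesssim a$. For $0\leq h\leq1$ and $t\in I$, let
$$u(t)=u^h(t):=z(t+h)-z(t)=\int_t^{t+h}v.$$
Then $u_{tt}-Lu+\mu u_t=F$ with $|F|\leq2$, and
\begin{equation}
\label{incr0}
\sup_I\int_{V_1}(|u|+u^2)+\int_I\int_{V_1}(|u_t|+u_t^2)\lesssim a.
\end{equation}
Let $\zeta=\theta(t)\chi_2(x)$, where $\theta\in C_c^\infty(I)$ is a translate of a fixed nonnegative function and equals $1$ on the middle third of $I$. Multiplying the equation by $\zeta u$ and using \eqref{incr0}, we get
$$\iint\zeta|\nabla u|^2=\iint\Bigl(\zeta u_t^2+\zeta Fu-\tfrac12u^2(\zeta_{tt}-L\zeta-\mu\zeta_t)\Bigr)\lesssim a.$$
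Hence $\mathcal E(t):=\frac12\int_D\chi_3^2(u_t^2+|\nabla u|^2)$ satisfies $\mathcal E(t_*)\lesssim a$ for some $t_*\in I$. Furthermore,
$$|\mathcal E'|=\Bigl|\int_D\bigl(\chi_3^2(F-\mu u_t)u_t-2\chi_3u_t\nabla u\cdot\nabla\chi_3\bigr)\Bigr|\leq\mathcal E+C\frac{\Lambda^2}{\delta^2}\int_{V_1}(|u_t|+u_t^2).$$
Gronwall's lemma, forward and backward from $t_*$, and \eqref{incr0} give
\begin{equation}
\label{incr1}
\sup_I\int_{V_3}\bigl(u^2+u_t^2+|\nabla u|^2\bigr)\lesssim a,
\end{equation}
uniformly in $h$.

\underline{The kinetic energy.} We have
$$(\partial_t^2-\Delta)(\chi_4u)=\chi_4F+\Bigl(\chi_4(\nabla\log m\cdot\nabla u-\mu u_t)-2\nabla\chi_4\cdot\nabla u-u\Delta\chi_4\Bigr).$$
By \eqref{incr1}, the $L^2$ norm of the bracket is $\lesssim a^{1/2}$. In view of \eqref{bound-M} and \eqref{incr1}, Lemma \ref{lem-disp} applies to $\chi_4u$ divided by a suitable $C(\Lambda/\delta)^k$. Thus $\|u^h_t\|_{L^4(I\times V_4)}\lesssim a^{7/26}$. Now
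$$v=u^1-\int_0^1u^h_t\,dh,$$
and $\|\chi_4u^1(t)\|_{L^4}\lesssim a^{1/2}$ by \eqref{incr1} and Sobolev's inequality. So $\|v\|_{L^4(I\times V_4)}\lesssim a^{7/26}$. By H\"older's inequality,
\begin{equation}
\label{kinetic}
\int_I\int_{V_4}v^2\leq\|v\|_{L^1(I\times V_4)}^{2/3}\|v\|_{L^4(I\times V_4)}^{4/3}\lesssim a^{\frac23+\frac{14}{39}}=a^{1+2\gamma}.
\end{equation}

\underline{The flux.} Let $\bar w(t):=\int_0^1w(t+h)\,dh$. Since $\bar w-w=\int_0^1u^h\,dh$, estimates \eqref{incr1} and \eqref{kinetic} give
\begin{equation}
\label{flux1}
\int_I\int_{V_4}|v|\,|\nabla(w-\bar w)|\lesssim a^{\frac12+\gamma}a^{\frac12}=a^{1+\gamma}.
\end{equation}
On the other hand, by \eqref{eq-w},
$$L\bar w(t)=v(t+1)-v(t)+\mu u^1(t)+\int_0^1\sigma(t+h)\,dh-f.$$
The right-hand side is bounded in $L^4(D)$ by \eqref{bound-M}, so $\bar w(t)$ is bounded in $W^{2,4}(D)$. By the Gagliardo--Nirenberg inequality,
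$$\|\nabla(\chi_1\bar w)\|_{L^\infty}\leq C\|\chi_1\bar w\|_{L^1}^{1/7}\|\chi_1\bar w\|_{W^{2,4}}^{6/7}\lesssim A^{1/7}.$$
Hence $\int_I\int_{V_4}|v|\,|\nabla\bar w|\lesssim aA^{1/7}$. Together with \eqref{kinetic} and \eqref{flux1}, this proves \eqref{key-unit}.

Finally, the second inequality in \eqref{key} follows from
$$\|\chi_1w\|_{L^\infty}\leq C\|\chi_1w\|_{L^1}^{1/3}\|\chi_1w\|_{H^2}^{2/3}\lesssim A^{1/3}.$$
The proof of Lemma \ref{lem-key} is complete. \qed

\section{Proof of Theorem \ref{thm-slow}}
\label{sec-slow}

We let a thin pulse zigzag between the two horizontal sides of the square. Its velocity changes sign at each reflection. We choose an equilibrium for which $f$ is close to that sign along each leg, so that the pulse loses very little energy.

Let $D$ be a smooth bounded domain with $D\cap\{0<x_1<1\}=(0,1)^2$, and take $m=1$, $\mu=0$. Below, $n\geq n_0$ with $n_0$ large, and the constants $c,C$ do not depend on $n$.

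\subsection{An approximate solution} \hfill

Set
$$T=2^n,\quad\lambda=n^3T,\quad\theta=\lambda^{-1},\quad\alpha=n^{-2}\lambda^{-3},\quad d=n^{-2}\lambda^{-5},\quad h=n^{-4}\lambda^{-11},$$
and $\mathcal E_n:=\alpha^2hd=n^{-76}2^{-22n}$. These parameters satisfy
\begin{equation}
\label{param}
\frac h{d^2}=\frac d{\alpha\theta}=\frac1{n^3T},\qquad\frac{\alpha^2d}h=\frac1{n^2},\qquad\frac h{d\theta}=d.
\end{equation}
Let $(y_1,y_2)$ be orthonormal coordinates of $\R^2$ centred at $(1/n,1/2)$, the $y_1$ axis having direction $(\sin\theta,\cos\theta)$. Fix a nonzero $\beta\in C_c^\infty(-1,1)$ with $0\leq\beta\leq1$. For $0\leq t\leq T$, define
$$P(t,x):=\alpha h\,\beta\Bigl(\frac{y_2}d\Bigr)\Bigl[\Theta\Bigl(\frac{t-y_1}h\Bigr)-\Theta\Bigl(-\frac{y_1}d\Bigr)\Bigr].$$
Then $P(t)$ is supported in the tube $S:=\{-d\leq y_1\leq T,\ |y_2|\leq d\}$, which lies in $\{|x_1-1/n|\leq2n^{-3}\}$. Moreover,
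$$0\leq P_t\leq C\alpha,\quad\|P_t(t)\|_{L^2(\R^2)}^2=c\,\mathcal E_n,\quad\int_0^TP_t\,dt\leq\alpha h,\quad|P_{tt}-\Delta P|\leq C\frac{\alpha h}{d^2}.$$

We fold $P$ into the square. Let
$$\phi^\pm(t,x):=\sum_{j\in\mathbb Z}P(t,x_1,2j\pm x_2),\qquad\phi:=\phi^+-\phi^-,$$
and let $S^\pm$ be the set of $x\in(0,1)^2$ such that $(x_1,2j\pm x_2)\in S$ for some $j$. The function $\phi$ vanishes on $\partial D$.

The vertical sections of $S$ have length at most $2d/\sin\theta<1$. Hence each sum has at most one nonzero term, and the points of $S^+\cap S^-$ lie within $d/\sin\theta$ of a horizontal side. The horizontal sections of $S$ have length at most $2d/\cos\theta$, and there are $O(T)$ reflections. Therefore
\begin{equation}
\label{areas}
|S^+\cup S^-|\leq CTd,\qquad|S^+\cap S^-|\leq CTd^2/\theta.
\end{equation}

At each time, $\phi_t^+$ and $\phi_t^-$ are each supported in at most two strips of width $h$, and the two directions make an angle $2\theta$. So $\int_D\phi_t^+\phi_t^-\leq C\alpha^2h^2/\theta=Cd\,\mathcal E_n$. Since $\|\phi_t^+\|_{L^2(D)}^2+\|\phi_t^-\|_{L^2(D)}^2=\|P_t\|_{L^2(\R^2)}^2$, we obtain
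\begin{equation}
\label{pulse}
\forall t\in[0,T],\quad\|\phi_t(t)\|_{L^2(D)}^2\geq c\,\mathcal E_n.
\end{equation}
By direct differentiation and \eqref{param}, the initial data $\Phi_n:=(\phi(0),\phi_t(0))$ satisfy
\begin{equation}
\label{data}
\|\Phi_n\|_X^2\leq C\mathcal E_n,\qquad\|\Phi_n\|_Y^2\leq C\frac{\alpha^2d}h=\frac C{n^2},\qquad\|\Phi_n\|_{W^{1,\infty}\times L^\infty}\leq C\alpha.
\end{equation}

\subsection{Comparison with the exact solution} \hfill

Let $\eta_n=C\alpha h/d^2<1$ be a bound for $|\phi_{tt}-\Delta\phi|$. Writing $S_n^\pm$ for the sets above, let $z_*$ be the equilibrium in $D$ with
$$f=\Delta z_*:=\sum_{n\geq n_0}(1-\eta_n)\bigl(\mathbf 1_{S_n^+}-\mathbf 1_{S_n^-}\bigr).$$
The terms of this sum have disjoint supports. Let $z_*+w_n$ be the strong solution for which $w_n$ has initial data $\Phi_n$, and let $v,\sigma$ be its velocity and friction term.

The function $\tilde\sigma:=f-(\phi_{tt}-\Delta\phi)$ satisfies $|\tilde\sigma|\leq1$. The difference $w_n-\phi$ solves the wave equation with source $\tilde\sigma-\sigma$ and zero data. Hence
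$$\frac12\frac d{dt}\|(w_n-\phi,v-\phi_t)\|_X^2=\int_D(\tilde\sigma-\sigma)(v-\phi_t)\leq\int_D\bigl(|\phi_t|-\tilde\sigma\phi_t\bigr).$$
The last integrand is at most $2\eta_n|\phi_t|$ outside $S^+\cap S^-$, and at most $2|\phi_t|$ on this set. Also $\int_0^T|\phi_t|\,dt\leq2\alpha h$. By \eqref{areas} and \eqref{param}, for $t\leq T$,
$$\|v(t)-\phi_t(t)\|_{L^2}^2\leq C\alpha h\Bigl(\eta_nTd+\frac{Td^2}\theta\Bigr)\leq C\mathcal E_nT\Bigl(\frac h{d^2}+\frac d{\alpha\theta}\Bigr)\leq\frac C{n^3}\,\mathcal E_n.$$
With \eqref{pulse}, this gives
\begin{equation}
\label{lower}
\forall t\in[0,2^n],\quad\|\partial_tw_n(t)\|_{L^2}\geq c\,\mathcal E_n^{1/2}\geq c\,2^{-12n}.
\end{equation}

\subsection{Superposition} \hfill

The strips $G_n:=\{x\in D:|x_1-1/n|<1/(4n^2)\}$ have pairwise disjoint closures. Let $\psi$ be a function of $x_1$, equal to $2$ on the vertical sides of $G_n$ and supported within $1/(8n^2)$ of them, with $\Lambda\leq Cn^4$. Both $f$ and $\Phi_n$ vanish on $U_0$. By \eqref{data}, the bound $M$ is uniform in $n$ and $E_0\leq C2^{-22n}$. So Lemma \ref{lem-wall} applies with $\eta=1$ if $n_0$ is large, and $w_n$ vanishes outside $G_n$ at all times.

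In particular, $w_n$ satisfies the Dirichlet condition on the boundary of $\Omega=(0,1)^2$. Equation \eqref{eq-w} involves the equilibrium only through $f$. Hence, if $\tilde z_*\in H^1_0(\Omega)$ solves $\Delta\tilde z_*=f$ in $\Omega$, each $\tilde z_*+w_n$ is a strong solution in $\Omega$.

The $\Phi_n$ have disjoint supports, so by \eqref{data} their sum converges in $Y$ and in $W^{1,\infty}\times L^\infty$. By odd reflection and elliptic regularity, $\tilde z_*\in C^1(\overline\Omega)$. Lemma \ref{lem-glue} (ii) now shows that $z:=\tilde z_*+\sum_nw_n$ is a strong solution, with data in $W^{1,\infty}\times L^\infty$.

Given $t\geq0$, let $n\geq n_0$ be the smallest integer with $2^n\geq t$. By \eqref{lower},
$$\|z_t(t)\|_{L^2}\geq\|\partial_tw_n(t)\|_{L^2}\geq c\,(1+t)^{-12},$$
which proves Theorem \ref{thm-slow}. \qed

\section{Proof of Theorem \ref{thm-stop}}
\label{sec-stop}

Take $D=\Omega$, $m=1$ and $z_*=z_\infty$. Choose $\psi$ such that $K\subset U_1$ and $|f|\leq1-\eta$ on $U_0$. For $t_0,r\geq0$, set
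$$A(t_0,r):=\int_{t_0}^\infty\!\!\int_{U_r}|v|.$$
Since $w(t)=-\int_t^\infty v$, Lemma \ref{lem-key} applies with $A=A(t_0,r)$ whenever this number is at most $1$. We claim that, in that case,
\begin{equation}
\label{step-stop}
\eta\,A(t_0+2\delta,r+2\delta)\lesssim A(t_0,r)^{1+\gamma}.
\end{equation}

\noindent{\it Proof of Theorem \ref{thm-stop} assuming \eqref{step-stop}.} Let $r_j:=1-2^{-j}$ and $A_j:=A(t_*+r_j,r_j)$. By \eqref{step-stop}, $A_{j+1}\leq C2^{kj}A_j^{1+\gamma}$ whenever $A_j\leq1$, with $C$ and $k$ independent of $t_*$. Since $v\in L^1(\R_+\times\Omega)$, we have $A_0\to0$ as $t_*\to\infty$. For large $t_*$, \eqref{iter} gives $A(t_*+1,1)=0$. Hence $w=0$ on $[t_*+1,\infty)\times U_1$. \qed

\medskip

\noindent{\it Proof of \eqref{step-stop}.} Let $\chi$ be the cut-off between $U_{r+\delta}$ and $U_{r+2\delta}$, and set
$$E_\chi(t):=\int_\Omega\chi e(t),\qquad\mathcal F:=\int_{t_0}^\infty\!\!\int_\Omega|v|\,|\nabla w|\,|\nabla\chi|.$$
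By Lemma \ref{lem-key}, $\mathcal F\lesssim A^{1+\gamma}$. By \eqref{energy}, for $t\geq t_0$,
\begin{equation}
\label{future}
\int_t^\infty\!\!\int_\Omega\chi(|v|-fv)\leq E_\chi(t)+\mathcal F.
\end{equation}
It is therefore enough to find $t\in[t_0,t_0+\delta]$ with $E_\chi(t)\lesssim A^{1+\gamma}$.

Multiplying \eqref{eq-w} by $\chi w$, we get for a.e. $t$
\begin{equation}
\label{virial}
2E_\chi=\int_\Omega\Bigl(2\chi v^2+\tfrac12w^2\Delta\chi-\mu\chi vw\Bigr)-\frac d{dt}\int_\Omega\chi vw+\int_\Omega\chi(f-\sigma)w.
\end{equation}
Since $|\sigma(t)|\leq1$, we have pointwise
$$(f-\sigma(t))\,w(t)=\int_t^\infty(\sigma(t)-f)\,v(t')\,dt'\leq\int_t^\infty(|v|-fv)\,dt'.$$
By \eqref{future}, the last term in \eqref{virial} is at most $E_\chi+\mathcal F$. Thus
$$E_\chi\leq\mathcal F+\int_\Omega\Bigl(2\chi v^2+\tfrac12w^2\Delta\chi-\mu\chi vw\Bigr)-\frac d{dt}\int_\Omega\chi vw.$$
We integrate this inequality against a probability density $\theta\in C_c^\infty(t_0,t_0+\delta)$ with $\theta+|\theta'|\leq C\delta^{-2}$, and we integrate the last term by parts. By \eqref{key},
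$$\int_{t_0}^\infty\!\!\int_{U_{r+\delta}}\bigl(v^2+|v|\,|w|\bigr)+\sup_{t\geq t_0}\int_{U_{r+\delta}}w^2\lesssim A^{1+\gamma}.$$
Hence $\int\theta E_\chi\,dt\lesssim A^{1+\gamma}$, which provides the required time $t$. \qed

\end{document}
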